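# Euler characteristics of rank two bundles on resolved normal surface singularities via plane curve germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a surgery formula for the rank two Vafa–Witten series of a resolution of an arbitrary normal surface singularity, with an arbitrary reflexive module as framing. The series is a finite combination of powers of $q$ and explicit Appell sums that depend only on the resolution graph. These sums are mock modular, of depth at most the number of nodes of the graph. As a consequence, the series of all modules on all singularities with a given graph span a finite-dimensional space over a field of rational functions. For Auslander's fundamental module we obtain a closed topological formula. The proof reduces the count, by a Fourier transform, to an invariant of plane curve germs.

## 1. Introduction

The S-duality conjecture of Vafa and Witten [VW] predicts that Euler characteristics of moduli spaces of bundles on a complex surface are governed by modular forms. The basic local examples are minimal resolutions of Kleinian singularities, where the moduli spaces are Nakajima quiver varieties of affine ADE type [N1, N2]. If the framing is a sum of line bundles, their generating series are built from theta functions. Bertsch, Gyenge and Szendrői [BGS], extending [GNS, N3], transfer such formulas to singular quiver varieties by studying collapsing fibres. They point out [BGS, §3.5] that usable formulas are missing for other framings, already in type D.

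In this paper we treat all framings of rank two, and we drop the ADE hypothesis altogether. Let $X$ be a normal surface singularity and $Y\to X$ a good resolution, with exceptional divisor $E=\sum_{i\in I}E_i$. Let $M$ be a rank two bundle on $U=Y\setminus E$, or equivalently a rank two reflexive module on $X$. A *model* of $M$ is a bundle $F$ on $Y$ with an isomorphism $F|_U\cong M$. The models form the fibre over $M$ of the map from bundles on $Y$ to reflexive sheaves on $X$.

Fix a model $\Delta$ of $\det M$. Let $\mathcal M(n)$ be the variety of models with determinant $\Delta$ and instanton number $n$ (see 2.3), and put
$$Z_M(q)=\sum_n\chi(\mathcal M(n))\,q^n .$$

For the blow-up of a smooth point this is the blow-up function of [Y, LQ]. When $E$ is one smooth curve, the series was introduced by Kapranov [K], for any simply connected structure group. He computed it for $E=\mathbb P^1$, and proved elliptic functional equations for a refinement. Partition functions of more general plumbed four-manifolds are discussed in the physics literature [GGP]. In general there is no torus action, and the modules $M$ move in families of arbitrarily large dimension.

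To state the results, put $b_i=-E_i^2$. Let $\chi_i$ be the Euler characteristic of $E_i$ with the double points of $E$ removed, and call $i$ a *node* if $\chi_i<0$. Let $H$ be the set of edges of the dual graph. For $\sigma\in\{\pm1\}^H$ define the positive definite form
$$Q_\sigma(a)=\frac14\sum_{i\in I}b_ia_i^2-\frac12\sum_{h=(i,j)\in H}\sigma_ha_ia_j .$$
An *Appell sum of the graph* is a series
$$A(q)=\sum_{\substack{a\in\varepsilon+2\mathbb Z^{I'}\\ a_i\ne0\text{ if }s_i>0}}\frac{q^{Q_\sigma(a)+\alpha\cdot a/2}}{\prod_{i\in I'}(1-q^{a_i})^{s_i}},\tag{1}$$
where $I'\subseteq I$, $\varepsilon\in\{0,1\}^{I'}$, $\alpha\in\mathbb Z^{I'}$, and the $s_i$ are integers with $0\le s_i\le\max(0,-\chi_i)$. Finally let $r=|\det(E_i\cdot E_j)|$.

**Theorem 1.1** (Theorem 4.1, Corollary 4.2). *For all $Y$, $M$ and $\Delta$, the series $Z_M(q)$ is a finite sum of terms $c\,q^\kappa A(q)$, where $c\in2^{-|I|}\mathbb Z$, $\kappa\in\frac1{4r}\mathbb Z$, and $A$ is an Appell sum of the graph.*

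The singularity need not be rational, Gorenstein or weighted homogeneous. The graph may have cycles, and the curves $E_i$ may have any genus.

**Theorem 1.2** (Theorems 4.3 and 4.4).

1. *The series $Z_M(q)$ is a finite sum of mixed mock modular forms, each multiplied by a rational power of $q$. Their depth is at most the number of nodes. The coefficients of $Z_M(q)$ grow at most polynomially.*
2. *Fix the graph, with its genera and self-intersections. As the analytic type of $X$, the module $M$ and $\Delta$ vary, the series $Z_M(q)$ span a finite-dimensional vector space over $\mathbb Q(q^{1/4r})$.*

Mock modularity is meant in the sense made precise in 4.2. Part (2) resembles the finiteness theorem for skein modules of three-manifolds [GJS], which we do not use.

Every normal surface singularity carries a distinguished rank two module, the fundamental module of Auslander [A]. On a Kleinian singularity $\mathbb C^2/\Gamma$ it corresponds to the defining representation of $\Gamma$. Write $K$ for the canonical class of $Y$, and $\langle a\rangle=q^{-a/2}-q^{a/2}$.

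**Theorem 1.3** (Theorem 5.1). *For the fundamental module and $\Delta=\omega_Y(E-\varepsilon)$, $\varepsilon\in\mathbb Z^I$, we have*
$$Z_M(q)=\sum_{a\in\varepsilon+2\mathbb Z^I}q^{-\frac14(K+E-a)^2}-q^{-\frac14(K+E)^2}\sum_{\substack{a\in\varepsilon+2\mathbb Z^I\\ \text{all }a_i>0}}\ \prod_{i\in I}q^{\frac14b_ia_i^2}\langle a_i\rangle^{\chi_i}\prod_{(i,j)\in H}\langle a_ia_j\rangle .\tag{2}$$

Up to normalisation, the last summand is the one in the surgery formula for the $\mathrm{SU}(2)$ Witten–Reshetikhin–Turaev invariant of a plumbed manifold [RT, GPPV]. Here it is summed over all colours.

Two limitations should be stated. The proof is specific to rank two. Moreover, the terms in Theorem 1.1 can come with different weights and different powers of $q$, and we do not claim that $Z_M$ is a single mock modular form.

Our method has three steps.

1. We write $M$ as an extension of line bundles and take a Fourier transform in the extension class, in analogy with Whittaker expansions for $\mathrm{GL}(2)$ over a function field [D]. This gives an Euler characteristic integral, in the sense of [CDG], over a space of curves in $Y$. The integrand is a product of invariants $J(f)$ of plane curve germs.
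2. We compute $J$ by blowing up. The strategy comes from Maulik's proof [M] of the Oblomkov–Shende conjecture [OS]. The Gaussian sums that occur are familiar from quantum topology [BBL].
3. We prove that the integral over the infinite-dimensional space of curves produces only polynomials in $q$.

Section 2 sets up the spaces of models. Section 3 contains the Fourier formula and the local analysis. Theorems 1.1 and 1.2 are proved in Section 4, and Section 5 treats the fundamental module.

## 2. Preliminaries

### 2.1. Resolutions and duality

Let $(R,\mathfrak m)$ be the completed local ring of a normal complex surface at a point, which is allowed to be smooth. Let $Y\to X=\operatorname{Spec}R$ be a resolution whose exceptional divisor $E$ is non-empty and has simple normal crossings. The closed points of $Y$ are those of $E$.

We identify $a\in\mathbb Z^I$ with the cycle $\sum a_iE_i$. In intersection numbers, a line bundle stands for the rational cycle with the same degrees on all $E_i$. We fix an orientation of each edge. Since
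$$Q_\sigma(a)\ge-\tfrac14\Big(\sum|a_i|E_i\Big)^2,$$
each $Q_\sigma$ is positive definite.

For a finitely generated module $N$ over a complete local ring, let $N^\vee$ be the space of continuous linear maps $N\to\mathbb C$. For a line bundle $G$ on $Y$ and a closed point $p$, local duality and duality with supports [L] give
$$H^j_E(G)=H^{2-j}(Y,G^{-1}\omega_Y)^\vee,\quad H^1(U,G)=H^0(U,G^{-1}\omega_Y)^\vee,\quad H^2_p(G)=\big((G^{-1}\omega_Y)^\wedge_p\big)^\vee.\tag{3}$$
The natural maps from $H^1(U,G)$ and $H^2_p(G)$ to $H^2_E(G)$ are dual to restriction of sections. Also by (3), $H^1_E(G)$ has finite length.

### 2.2. Euler characteristic integrals

All integrals are taken against the topological Euler characteristic. We use Fubini's theorem for constructible maps, and the fact that the integral of a $\mathbb C^\times$-invariant function equals its integral over the fixed locus.

Let $N$ be a finitely generated module as above. A function $f\colon N\to\mathbb Z[[q]]$ is *tame* if, for each $n$, its reduction modulo $q^n$ is pulled back from a constructible function on some $N/\mathfrak m^jN$. The integral of $f$ over a coset of a submodule is computed, modulo $q^n$, on the image of the coset in $N/\mathfrak m^jN$. This does not depend on $j\gg0$, because the transition maps have affine spaces as fibres.

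Every coset has mass one. Averaging $f$ over the cosets of a smaller submodule therefore does not change its integral. Laurent polynomials with tame coefficients are integrated coefficientwise.

Let $O=\mathbb C[[x,y]]$. For $\xi\in O^\vee$ put $\ell(\xi)=\dim O/\operatorname{Ann}(\xi)$. The set $\{\ell=n\}$ is a constructible subset of $(O/\mathfrak m^n)^\vee$.

### 2.3. Spaces of models

The scheme $U$ is regular of dimension one, so we can fix an exact sequence
$$0\to M'\to M\to M''\to0\tag{4}$$
with $M'$ and $M''$ line bundles. Fix also a model $L_0$ of $M'$. A model $F$ of determinant $\Delta$ then sits in a unique sequence
$$0\to L\to F\to\Delta L^{-1}\otimes I_\Xi\to0$$
extending (4), where $L=L_0(k)$ for some $k\in\mathbb Z^I$ and $\Xi$ is a finite subscheme. Put
$$G_k=L^2\Delta^{-1}=G_0(2k),\qquad N_k=H^0(Y,G_k^{-1}\omega_Y)\ \subseteq\ N=H^0(U,G_0^{-1}\omega_Y).$$
By (3), the class of (4) is a functional $e\in N^\vee$. The *instanton number* of $F$ is
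$$n(F)=\operatorname{length}(\Xi)-\tfrac14G_k^2.$$
For two models of determinant $\Delta$, Riemann–Roch gives
$$n(F)-n(F')=\chi(F'/F'')-\chi(F/F''),\qquad F''=F(-cE),\ c\gg0,$$
where $\chi$ here denotes the Euler characteristic of a coherent sheaf. A different choice of (4) therefore only multiplies $Z_M$ by a power of $q$.

For $\xi=(\xi_p)\in\bigoplus_pH^2_p(G_k)$, put $\ell(\xi)=\sum\ell(\xi_p)$, and define $\bar\xi\in N_k^\vee$ by $\bar\xi(\phi)=\sum\xi_p(\phi)$. The $\xi$ with given $\ell(\xi)$ form a constructible subset of a vector bundle over a Hilbert scheme of points, by way of their annihilators.

**Proposition 2.1.** *The sets $\mathcal M(n)$ are varieties of finite type, and*
$$Z_M(q)=\sum_{k\in\mathbb Z^I}q^{-G_k^2/4}\,c_k(e),\qquad c_k(e)=\int_{\bar\xi=e|_{N_k}}q^{\ell(\xi)} .$$

*Proof.* Fix $k$, write $G=G_k$, and split (4) at the generic point $\eta$ of $Y$. For a prime divisor $C$, the $\mathcal O_{Y,C}$-lattices in $M_\eta$ inducing $L$ and $\Delta L^{-1}$ are parametrised by $G_\eta/G_C$. A model is the same as a choice of lattice along each $E_i$, since reflexive sheaves on $Y$ are locally free.

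Thus $M$ determines an element $\zeta_U\in\bigoplus_{C\not\subset E}G_\eta/G_C$, and the models with the given $k$ correspond to the elements $\zeta\in\bigoplus_iG_\eta/G_{E_i}$. The part of the Cousin complex supported on $E$ gives an exact sequence
$$0\to H^1_E(G)\to\bigoplus_iG_\eta/G_{E_i}\xrightarrow{\ d\ }\bigoplus_pH^2_p(G)\to H^2_E(G)\to0 .$$
The component at $p$ of $\xi=d(\zeta_U+\zeta)$ is the extension class of $F$ on the punctured neighbourhood of $p$. The image of $d\zeta_U$ in $H^2_E(G)$ is $e|_{N_k}$. Hence $F\mapsto\xi$ maps onto $\{\bar\xi=e|_{N_k}\}$, and its fibres are affine spaces under $H^1_E(G)$.

Near $p$, the inclusion $L\to F$ is a pair of functions $(s_1,s_2)$, and $\xi_p$ is the class of their Koszul sequence. Its annihilator is $(s_1,s_2)$, so $\ell(\xi)=\operatorname{length}(\Xi)$.

If $\ell(\xi)$ is bounded, then $d\zeta$ is killed by a fixed power of $\mathfrak m$. So is $\zeta$, because $H^1_E(G)$ has finite length. Only finitely many pairs $(k,\ell)$ occur for a given $n$. Hence all $F\in\mathcal M(n)$ lie between $F_0(-cE)$ and $F_0(cE)$, for a fixed model $F_0$ and a fixed $c$, and they form a locally closed subset of a Quot scheme.

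The map $F\mapsto\xi$ is algebraic on strata where $k$ is constant and $\Xi$ varies flatly. Fubini's theorem now gives the formula. $\square$

## 3. The Fourier formula and its local factors

### 3.1. The Fourier formula

**Definition 3.1.** For $f\in O$, let
$$J(f)=\sum_{n\ge0}J_n(f)q^n=1-\int_{\xi\in O^\vee,\ \xi(f)=1}q^{\ell(\xi)} .$$

The function $J$ is tame. It is invariant under automorphisms of $O$ and under multiplication by units, and $J(0)=1$.

**Lemma 3.2.** *For $a,b\ge1$ we have $J(x^{a-1}y^{b-1})=1-q^{ab}$.*

*Proof.* Twist the action of $(\mathbb C^\times)^2$ on $O^\vee$ by a character so that it preserves the hyperplane $\xi(f)=1$. The only fixed point of this hyperplane is the functional that extracts the coefficient of $x^{a-1}y^{b-1}$. Its annihilator is $(x^a,y^b)$. $\square$

**Example 3.3.** For $f=y^2-x^3$, the $\mathbb C^\times$-fixed functionals form an affine line. On it $\ell=5$, except at two points where $\ell=3$ and $\ell=4$. So
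$$J(f)=1-q^3-q^4+q^5=(1-q^2)(1+q^2-q^3).$$
The second factor is the Jones polynomial of the trefoil, up to a power of $q$. No link invariants will be needed below.

For $\phi\in N_k$, let $\phi_p$ be its germ at $p$ in a local trivialisation. Define the Euler product
$$\mathcal J_k(\phi)=\sum_{n\ge0}q^n\int_{\sum n_pp\,\in\,\operatorname{Sym}^nE}\ \prod_pJ_{n_p}(\phi_p).$$
Suppose that $J(\phi_p)$ has a constant value $J_T$ on each stratum $T$ of a stratification of $E$. The usual formula for Euler characteristics of configuration spaces then gives
$$\mathcal J_k(\phi)=\prod_TJ_T^{\chi(T)}.\tag{5}$$

**Lemma 3.4.** *The integral of $q^{\ell(\xi)}$ over $\{\bar\xi(\phi)=t\}$ equals $1$ for $t=0$, and $1-\mathcal J_k(\phi)$ for $t\ne0$.*

*Proof.* Let $\psi\colon\mathbb C\to\mathbb Z$ be $0$ at the origin and $-1$ elsewhere. One checks directly that $\psi*\psi=\psi$ for additive convolution.

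For $n>0$, scalars act freely on $\{\ell(\xi_p)=n\}$. The pushforward of the function $1$ on this set under $\xi_p\mapsto\xi_p(\phi)$ is therefore $J_n(\phi_p)\psi$. Over a non-zero cycle $\sum n_pp$, the pushforward under $\xi\mapsto\bar\xi(\phi)$ is the convolution of these functions, namely $\prod_pJ_{n_p}(\phi_p)\cdot\psi$. The zero cycle contributes the indicator function of the origin. Now integrate over all cycles. $\square$

Since $\bar\xi$ kills $\mathfrak m^{\ell(\xi)}N_k$, the lemma also shows that $\mathcal J_k$ is tame.

**Proposition 3.5.** *We have*
$$c_k(e)=1-\int_{\phi\in N_k,\ e(\phi)=1}\mathcal J_k(\phi).$$

*Proof.* The set $\{\phi\in N_k: e(\phi)-\bar\xi(\phi)=1\}$ is empty if $\bar\xi=e|_{N_k}$, and has mass one otherwise. By scaling, the integral of $q^{\ell(\xi)}$ over all $\xi$ is $1$. Hence Fubini's theorem and Lemma 3.4 give
$$c_k(e)=1-\int_{\phi\in N_k}\int_{\bar\xi(\phi)=e(\phi)-1}q^{\ell(\xi)}=\int_{N_k}\mathcal J_k-\int_{e(\phi)=1}\mathcal J_k .$$
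Modulo any power of $q$ all these integrals are finite-dimensional. Finally, $\mathcal J_k$ is invariant under scaling, so its integral over $N_k$ is $\mathcal J_k(0)=1$. $\square$

### 3.2. The blow-up identity

Let $C$ be the exceptional curve of the blow-up of $\operatorname{Spec}O$. We write $t$ for a local equation of $C$, and put $\theta=\sum_{k\in\mathbb Z}q^{k^2}$.

**Proposition 3.6.** *Let $0\ne f\in O$ have multiplicity $\mu$. Let $\Sigma\subset C$ be a finite set containing all points of $C$ on the strict transform of $f$, and let $f_p$ be the equation of the strict transform at $p$. Then*
$$\theta\cdot J(f)=\sum_{\substack{c\ge1\\ c\equiv\mu\ (2)}}q^{(\mu+2-c)^2/4}\,(1-q^c)^{2-|\Sigma|}\prod_{p\in\Sigma}J(t^{c-1}f_p).\tag{6}$$

*Proof.* Apply 2.3 to the blow-up, with $M'$, $M''$, $L_0$ and $\Delta$ all trivial. Then $G_k=\mathcal O(2kC)$, and $N=O\,dx\wedge dy$, which we identify with $O$. Each $e\in O^\vee$ defines a bundle $M_e$. Proposition 3.5 gives $Z_{M_0}=\theta$.

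Every $M_e$ is trivial, because reflexive $O$-modules are free, and a trivialisation can be chosen compatibly with determinants. In it, the inclusion $M'\to M_e$ is a pair $(s_1,s_2)$ with $\dim O/(s_1,s_2)=\ell(e)$. After a linear change, $s_1$ and $s_2$ have the same multiplicity $k$. The trivial model then has $L=\mathcal O(kC)$, and Noether's formula gives $\operatorname{length}(\Xi)=\ell(e)-k^2$. Its instanton number is therefore $\ell(e)$. Differences of instanton numbers are intrinsic, so
$$\sum_kq^{k^2}c_k(e)=Z_{M_e}=q^{\ell(e)}\theta.$$

Integrate this identity over $\{e: e(f)=1\}$. The right side gives $(1-J(f))\theta$. On the left, for given $k$ and $\xi$, the functionals $e$ extending $\bar\xi$ form a finite-dimensional affine space.

- If $f\notin N_k$, the condition $e(f)=1$ cuts out a hyperplane in this space, and $c_k$ integrates to $1$.
- If $f\in N_k$, the condition says $\bar\xi(f)=1$, and $c_k$ integrates to $1-\mathcal J_k(f)$.

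Thus $\theta J(f)=\sum_{k:\,f\in N_k}q^{k^2}\mathcal J_k(f)$. As a section of $G_k^{-1}\omega_Y$, the form $f\,dx\wedge dy$ has order $\mu+1-2k$ along $C$. Put $c=\mu+2-2k$, and apply (5) and Lemma 3.2. $\square$

### 3.3. Dependence on multiplicities

For $g\in O$, let $d=\dim O/(g,x)$ and $d'=\dim O/(g,y)$. We say that a Laurent polynomial has *width $d$* in a variable if its exponents lie in $\{-d,-d+2,\dots,d\}$. We call it *symmetric* if it is unchanged when all its variables are inverted simultaneously, with $q$ kept fixed. In formulas involving integers $a,b,c$, we put
$$u=q^{a/2},\qquad v=q^{b/2},\qquad w=q^{c/2}.$$

**Proposition 3.7.**

1. *If $d<\infty$, there is a unique symmetric $P_g\in\mathbb Z[q][u^{\pm1}]$ of width $d$ such that, for all $a\ge1$,*
$$J(x^{a-1}g)=(1-q^a)\,u^dP_g(u).$$
2. *If $d,d'<\infty$, there is a unique symmetric $S_g\in\mathbb Z[q][u^{\pm1},v^{\pm1}]$ of widths $d,d'$ such that, for all $a,b\ge1$,*
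$$J(x^{a-1}y^{b-1}g)=q^{ab/2}u^dv^{d'}\,T_g(a,b),$$
*where*
$$T_g(a,b)=q^{-ab/2}S_g(u,v)-q^{ab/2}S_g(u,v^{-1}).$$

*For fixed $d$, respectively fixed $(d,d')$, the coefficients of $P_g$ and $S_g$ are tame functions of $g$.*

*Proof.* The functions $u^\alpha v^\beta$ and $q^{ab}u^\alpha v^\beta$ of $(a,b)$ are linearly independent over $\mathbb Q(q^{1/2})$, as one sees by first fixing a large $b$. This gives uniqueness. It also shows that, for fixed widths, the coefficients of $P_g$ and $S_g$ are fixed $\mathbb Q(q^{1/2})$-linear combinations of finitely many of the displayed values of $J$. So they are tame.

We prove both existence statements together. The induction is on the number of blow-ups needed to make the reduced curve of $xg$, respectively $xyg$, a normal crossing divisor. If no blow-up is needed, Lemma 3.2 applies. In (2), $g$ is then a unit and $S_g=1$. In (1) we may take $g=y^d$, and
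$$P_{y^d}=u^{-d}+u^{-d+2}+\dots+u^d.\tag{7}$$

For the inductive step in (2), let $m$ be the multiplicity of $g$, and blow up. Let $g_x$ and $g_y$ be the strict transforms of $g$ at the points where $C$ meets the strict transforms of $x=0$ and $y=0$. Let $g_p$ be the strict transforms at the remaining points of $C$ where they vanish.

By induction we have $S_{g_x}(u,w)$, $S_{g_y}(v,w)$ and $\Pi(w)=\prod_pP_{g_p}(w)$, with $w$ the variable attached to $C$. Their widths in $w$ add up to $m$. The widths in $u$ and $v$ are $d-m$ and $d'-m$. Insert them in (6), with $\mu=a+b+m-2$. The factors $1-q^c$ cancel, and collecting powers of $q$ gives
$$\theta\,\frac{J(x^{a-1}y^{b-1}g)}{q^{ab/2}u^dv^{d'}}=q^{\frac{a^2+b^2+m^2}4}\sum_{\substack{c\ge1\\ c\equiv a+b+m\ (2)}}q^{c^2/4}\,T_{g_x}(a,c)\,T_{g_y}(b,c)\,\Pi(w).$$

The expression $T_{g_y}(b,c)\Pi(w)$ is odd in $c$. So the sum over $c\ge1$ equals
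$$\sum_{\substack{c\in\mathbb Z\\ c\equiv a+b+m\ (2)}}q^{c^2/4-ac/2}S_{g_x}(u,w)\Pi(w)\Big(q^{-bc/2}S_{g_y}(v,w)-q^{bc/2}S_{g_y}(v^{-1},w)\Big).$$
For $\gamma\equiv m\pmod 2$, completing the square gives
$$q^{\frac{a^2+b^2+m^2}4}\sum_{c\equiv a+b+m\ (2)}q^{c^2/4-(a+b)c/2}w^\gamma=\theta\,q^{-ab/2}\,q^{(m^2-\gamma^2)/4}(uv)^\gamma .$$
The second term in the bracket is obtained from the first by $b\mapsto-b$. Therefore (2) holds with
$$S_g=\mathcal G_m\big(S_{g_x}(u,w)\,S_{g_y}(v,w)\,\Pi(w)\big),\qquad\mathcal G_m(w^\gamma)=q^{(m^2-\gamma^2)/4}(uv)^\gamma,\tag{8}$$
where $\mathcal G_m$ is linear over $\mathbb Z[q][u^{\pm1},v^{\pm1}]$. This polynomial is symmetric of widths $d,d'$. Its coefficients lie in $\mathbb Z[q]$, because $|\gamma|\le m$ and $\gamma\equiv m\pmod 2$.

For the inductive step in (1), choose the coordinate $y$ so that $y=0$ is not tangent to $g$. Then $d'=m$ and $S_{g_y}=1$. The computation above applies, and uses only cases covered by the induction. Setting $b=1$, we get
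$$P_g(u)=q^{m/2}\,\frac{u^{-1}S(u,q^{1/2})-u\,S(u,q^{-1/2})}{u^{-1}-u},\qquad S=\mathcal G_m\big(S_{g_x}(u,w)\,\Pi(w)\big).\tag{9}$$
The numerator has width $d+1$ and changes sign under $u\mapsto u^{-1}$. So $P_g$ is a symmetric Laurent polynomial of width $d$. Its coefficients lie in $\mathbb Z[q]$, since $S$ has width $m$ in $v$. $\square$

By uniqueness, $P_g$ and $S_g$ are unchanged when $g$ is multiplied by a unit. They are also invariant under automorphisms of $O$ preserving the axis $x=0$, respectively each of the two axes. For a unit $g$ both equal $1$.

### 3.4. Averages

For fixed $d$, the degree of $P_g$ in $q$ is in general unbounded. We show that it becomes bounded after averaging over the higher order terms of $g$.

We first prove that, far enough from the leading terms, the germs of a section at different points vary independently. This is close in spirit to the study of Cartier divisors on thickenings of $E$ by Nagy and Némethi [NN].

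**Lemma 3.8.** *Let $B$ be an effective divisor with support $E$, and let $W\ge B$ be a divisor on $Y$ such that $H^1(Y,\mathcal O(-W-jB))=0$ for all $j\ge0$. Let $\phi_0$ be a section of a line bundle $\mathcal L$ whose zeros on $E$ form a finite set $\Sigma$. For $p\in\Sigma$, let $f_p$ be a tame function on $\widehat{\mathcal O}_p$ that is invariant under multiplication by units, and let $z_p$ be a local equation of $W$. Then*
$$\int_{\phi\in\phi_0+H^0(\mathcal L(-W))}\ \prod_{p\in\Sigma}f_p(\phi_p)=\prod_{p\in\Sigma}\ \int_{\phi_{0,p}+z_p\widehat{\mathcal O}_p}f_p .$$

*Proof.* Let $\mathfrak a_j\subset\widehat{\mathcal O}_p$ be the ideal of $W+jB$, and let $f_p^{(j)}(g)$ be the integral of $f_p$ over $g+\mathfrak a_j$. This function is again invariant under units. Modulo a given power of $q$, it agrees with $f_p$ for large $j$. For $j=0$, the product $\prod_p f^{(0)}_p(\phi_p)$ is constant, and equal to the right side. So it suffices to show that the integral of $\prod_pf_p^{(j)}(\phi_p)$ does not depend on $j$.

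Fix $\phi$ in the coset. It has the same restriction to $E$ as $\phi_0$. For $\eta,\rho\in\mathfrak a_j$ we have
$$\phi_p+\eta+\rho\phi_p\equiv(1+\rho)(\phi_p+\eta)\pmod{\mathfrak a_{j+1}},$$
because $\mathfrak a_j^2\subseteq\mathfrak a_{j+1}$. Hence $f_p^{(j+1)}(\phi_p+\eta)$ depends only on the class of $\eta$ in the finite-dimensional space
$$V_p=\mathfrak a_j/(\mathfrak a_{j+1}+\phi_p\mathfrak a_j).$$
Its integral over $V_p$ is $f_p^{(j)}(\phi_p)$.

Let $D$ be the divisor of $\phi$. It is finite over $X$, hence affine. By the vanishing hypothesis, every section of $\mathcal L(-W-jB)$ on $D$ lifts to $Y$. So $H^0(\mathcal L(-W-jB))$ maps onto the sections over $D\cap B$, which form $\bigoplus_pV_p$. Consequently the average of $\prod_pf_p^{(j+1)}$ over $\phi+H^0(\mathcal L(-W-jB))$ is $\prod_pf_p^{(j)}(\phi_p)$, as required. $\square$

**Proposition 3.9.** *Let $\nu,\nu'\ge1$. The integrals*
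$$\int_{g\in g_0+x^\nu O}P_g\quad(d<\infty),\qquad\int_{g\in g_0+x^\nu y^{\nu'}O}S_g\quad(d,d'<\infty)$$
*are polynomial in $q$. Their degrees in $q$ are bounded in terms of $(\nu,d)$, respectively $(\nu,\nu',d,d')$.*

*Proof.* Write $z=x^\nu y^{\nu'}$, with $\nu'=0$ in the first case. Put $\delta=d$ in the first case and $\delta=d+d'$ in the second. These numbers are constant on the coset. If $\delta=0$, the integral is $1$.

If $z=x$, the action of $\mathbb C^\times$ that rescales $x$ preserves the coset and the integrand. Its only fixed point is $g_0(0,y)$, so the integral is the polynomial (7).

In all other cases $z\in\mathfrak m^2$. Partition the coset according to the multiplicity $m$ of $g$, which satisfies $1\le m\le d$. Since $z\mathfrak m^{m-1}\subseteq\mathfrak m^{m+1}$, each part is a union of cosets of $z\mathfrak m^{m-1}$, parametrised by a finite-dimensional constructible set. It suffices to bound the degree uniformly on these smaller cosets.

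On such a coset, (8) and (9) express the integrand as a fixed $\mathbb Z[q]$-linear function of the product of the local polynomials on the blow-up $\pi$. Apply Lemma 3.8 with
$$\mathcal L=\mathcal O(-mC),\qquad B=C,\qquad W=\pi^*\operatorname{div}(z)-C.$$
We have $W\ge C$ and $H^0(\mathcal L(-W))=z\mathfrak m^{m-1}$. The line bundles $\mathcal O(-W-jC)\cong\mathcal O((1-j)C)$ have no $H^1$ for $j\ge0$. So the integral of the product is a product of at most $m$ integrals of the two kinds in the statement. Their data are as follows.

| Point of $C$ | New monomial | New value of $\delta$ |
|---|---|---|
| on the strict transform of $x=0$ | $x^\nu t^{\nu+\nu'-1}$ | at most $d$ |
| on the strict transform of $y=0$, if $\nu'>0$ | $y^{\nu'}t^{\nu+\nu'-1}$ | at most $d'$ |
| any other point | $t^{\nu+\nu'-1}$ | at most $m$ |

We conclude by induction on $\delta$, for all $\nu,\nu'$ at once. Given $\delta>0$, treat the second kind of integral first. There $d,d'\ge1$, so all new values of $\delta$ are smaller than $d+d'$.

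Then treat the first kind by a further induction on $\nu$, starting from the case $z=x$. The new integrals are of the second kind with $\delta\le d$, or of the first kind with $\delta\le d$ and exponent $\nu-1$. Both have already been bounded. $\square$

## 4. The surgery formula and its applications

### 4.1. Proof of the surgery formula

We return to an arbitrary $Y$ and $M$. For $0\ne\phi\in N$, let $\lambda(\phi)\in\mathbb Z^I$ be its vector of orders along the $E_i$, as a rational section of $G_0^{-1}\omega_Y$. Put
$$\mathcal L_\lambda=G_0^{-1}\omega_Y(-\lambda),\qquad\mathcal S_\lambda=\{\phi\in N: e(\phi)=1,\ \lambda(\phi)=\lambda\}\subseteq H^0(\mathcal L_\lambda).$$

An element $\phi\in\mathcal S_\lambda$, viewed as a section of $\mathcal L_\lambda$, has a divisor $D$ with no exceptional components. Let $g_p$ be a local equation of $D$ at $p$. At a smooth point of $E$, we define $P_{g_p}$ using $E$ as the axis $x=0$. At the double point $h=(i,j)$, we define $S_{g_h}$ using $E_i$ and $E_j$ as the two axes.

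Let $E_i^\circ$ be $E_i$ with the double points removed. Introduce variables $u_i$, $i\in I$, and set
$$P_{\lambda,\sigma}=\int_{\phi\in\mathcal S_\lambda}\ \prod_{i\in I}\prod_{p\in E_i^\circ\cap D}P_{g_p}(u_i)\prod_{h=(i,j)\in H}S_{g_h}(u_i,u_j^{\sigma_h}).\tag{10}$$
The integrand has width $\mathcal L_\lambda\cdot E_i$ in $u_i$. It is tame by Proposition 3.7, since the points of $D\cap E$ and the jets of $D$ at these points vary constructibly with $\phi$.

**Theorem 4.1.** *Only finitely many of the sets $\mathcal S_\lambda$ are non-empty, and each $P_{\lambda,\sigma}$ lies in $\mathbb Z[q][u_i^{\pm1}: i\in I]$. With $\operatorname{sgn}\sigma=\prod_h\sigma_h$, we have*
$$Z_M(q)=\sum_{k\in\mathbb Z^I}q^{-\frac14G_k^2}-\sum_\lambda q^{-\frac14(G_0+E+\lambda)^2}\sum_{\substack{a\in\lambda+E+2\mathbb Z^I\\ \text{all }a_i>0}}\Psi_\lambda(a),\tag{11}$$
*where*
$$\Psi_\lambda(a)=\prod_{i\in I}\langle a_i\rangle^{\chi_i}\sum_{\sigma\in\{\pm1\}^H}\operatorname{sgn}(\sigma)\,q^{Q_\sigma(a)}\,P_{\lambda,\sigma}\big|_{u_i=q^{a_i/2}} .$$
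*The function $\Psi_\lambda$ is even in each $a_i$ separately.*

*Proof.* **Finiteness.** Since $N$ is finitely generated, the orders $\lambda_i(\phi)$ are bounded below. By Chevalley's lemma, $e$ kills $H^0(\mathcal L_{cE})$ for some $c$. So if $e(\phi)=1$, then $\lambda_i(\phi)<c$ for at least one $i$. The inequality
$$0\le D\cdot E_i=\mathcal L_0\cdot E_i+b_i\lambda_i-\sum_{j\ne i}\lambda_j\,E_j\cdot E_i$$
turns an upper bound for $\lambda_i$ into upper bounds at all neighbouring vertices. The graph is connected, so only finitely many $\lambda$ occur.

**Polynomiality.** Fix $\lambda$. Let $W=B$ be a large multiple of an effective exceptional divisor whose negative is ample. By Serre vanishing, the hypothesis of Lemma 3.8 holds. We may also assume that $e$ kills $H^0(\mathcal L_\lambda(-W))$. Then $\mathcal S_\lambda$ is a union of cosets of $H^0(\mathcal L_\lambda(-W))$, parametrised by a finite-dimensional constructible set.

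By Lemma 3.8, the integral over each coset is a product of integrals from Proposition 3.9. The number of factors and their intersection numbers are bounded by $\mathcal L_\lambda\cdot E$, and the exponents $\nu,\nu'$ are coefficients of $W$. So the degree in $q$ is bounded independently of the coset. Integrating over the parameter set shows that $P_{\lambda,\sigma}$ is polynomial in $q$.

**The formula.** Let $\phi\in\mathcal S_\lambda$ and $k\in\mathbb Z^I$, and put $a=\lambda+E-2k$. As a section of $G_k^{-1}\omega_Y$, $\phi$ has order $a_i-1$ along $E_i$. Thus $\phi\in N_k$ exactly when all $a_i>0$. In that case (5), Proposition 3.7 and the identity $1-q^{a_i}=q^{a_i/2}\langle a_i\rangle$ give
$$\mathcal J_k(\phi)=\prod_i\Big(q^{a_i(\chi_i+D\cdot E_i)/2}\langle a_i\rangle^{\chi_i}\prod_{p\in E_i^\circ\cap D}P_{g_p}(q^{a_i/2})\Big)\prod_{h=(i,j)}q^{a_ia_j/2}\,T_{g_h}(a_i,a_j).$$

Numerically $G_k=K+E-D-a$, and $K+E-D=G_0+E+\lambda$. Adjunction gives $(K+E)\cdot E_i=-\chi_i$. Therefore
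$$-\tfrac14G_k^2=-\tfrac14(G_0+E+\lambda)^2-\tfrac12\sum_ia_i(\chi_i+D\cdot E_i)+\tfrac14\sum_ib_ia_i^2-\tfrac12\sum_{(i,j)\in H}a_ia_j .$$
In the product $q^{-G_k^2/4}\mathcal J_k(\phi)$, the second and fourth terms of this exponent cancel against the explicit powers of $q$ in $\mathcal J_k(\phi)$. Expanding the factors $T_{g_h}$ produces the sum over $\sigma$. Integrating over $\mathcal S_\lambda$ and applying Propositions 2.1 and 3.5 gives (11).

**Evenness.** Replace $a_i$ by $-a_i$, and reverse $\sigma_h$ on all edges at $i$. This preserves $Q_\sigma(a)$. It also preserves the integrand of (10), because the $P_g$ and $S_g$ are symmetric. The factors $\operatorname{sgn}\sigma$ and $\langle a_i\rangle^{\chi_i}$ change by the same sign, since $\chi_i$ has the parity of the valency of $i$. $\square$

**Corollary 4.2.** *Theorem 1.1 holds.*

*Proof.* The first sum in (11) is $q^{-G_0^2/4}$ times a sum (1) with $a=2k$ and all $s_i=0$.

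By evenness, the sum of $\Psi_\lambda$ over positive $a$ is $2^{-|I|}$ times its sum over those $a$ in the same parity class with all $a_i\ne0$. Expand $P_{\lambda,\sigma}$, and the factors $\langle a_i\rangle^{\chi_i}$ with $\chi_i\ge0$, into monomials. For these $i$, remove the conditions $a_i\ne0$ by inclusion and exclusion. The resulting sums have the form (1). Finally, self-intersection numbers of line bundles lie in $\frac1r\mathbb Z$. $\square$

Evenness is what turns sums over a cone into sums over a whole lattice. Without it, one would also meet partial theta series.

### 4.2. Modularity

Put $q=e^{2\pi i\tau}$. Let $\Lambda$ be a positive definite integral lattice, let $\mu\in\Lambda\otimes\mathbb Q$, and let $d_1,\dots,d_s\in\Lambda$ be linearly independent. The *Appell function* of depth $s$ is
$$\Phi(\tau,\mathbf u,\mathbf v)=\sum_{k\in\Lambda+\mu}\frac{q^{(k,k)/2}\,e^{2\pi i(\mathbf v,k)}}{\prod_{j=1}^s\big(1-e^{2\pi i(d_j,\mathbf u)}q^{(d_j,k)}\big)} .$$
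It is a mock Jacobi form of depth $s$: it transforms as a Jacobi form after adding an explicit non-holomorphic term, built from iterated integrals of length at most $s$. See [CM], which builds on [Z, ABMP, Naz].

We use the term *mixed mock modular form of depth at most $s$* for a linear combination of Laurent coefficients of Appell functions of depth at most $s$, taken at points $\mathbf u,\mathbf v\in\Lambda\otimes(\mathbb Q+\mathbb Q\tau)$. As is usual with Laurent coefficients, this allows quasimodular terms of several weights.

**Theorem 4.3.** *Every Appell sum of the graph is a mixed mock modular form of depth at most the number of nodes, and its coefficients grow at most polynomially. If there are no nodes, it is a shifted theta series times a power of $q$.*

*Proof.* Let $I''=\{i\in I': s_i>0\}$, which is a set of nodes. Consider
$$\sum_{a\in\varepsilon+2\mathbb Z^{I'}}q^{Q_\sigma(a)+\alpha\cdot a/2}\prod_{i\in I''}\frac{q^{(1-s_i)a_i}}{1-(1+\eta_i)q^{a_i}} .\tag{12}$$
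For $a\ne0$ we have
$$\frac1{1-(1+\eta)q^a}=\sum_{j\ge0}\frac{\eta^jq^{ja}}{(1-q^a)^{j+1}},$$
while for $a=0$ the left side is $-\eta^{-1}$. So (1) is the coefficient of $\prod_{i\in I''}\eta_i^{s_i-1}$ in (12).

The lattice $\Lambda=2\mathbb Z^{I'}$ with $(a,a)=2Q_\sigma(a)$ is integral and positive definite. For a suitable integer $l>0$, the linear forms $la_i$ are represented by independent vectors of $\Lambda$. Apply the identity
$$\frac1{1-T}=\frac{1+T+\dots+T^{l-1}}{1-T^l}$$
to each denominator. Then (12) becomes a finite sum of Appell functions of depth $|I''|$, multiplied by monomials in the $1+\eta_i$. These functions are evaluated at points $\mathbf v\in\Lambda\otimes\mathbb Q\tau$ and expanded at $\mathbf u=0$. This proves the first assertion, and the last is the case $I''=\emptyset$.

For $a\ne0$, the expansion of $(1-q^a)^{-s}$ at $q=0$ has non-negative exponents, and its coefficients are bounded by a polynomial independent of $a$. Only polynomially many vectors $a$ contribute to a given coefficient of (1). This gives the growth bound. $\square$

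Together with Corollary 4.2, this proves Theorem 1.2(1). In particular, for the minimal good resolutions of simple elliptic and cusp singularities, only theta series occur, whatever the module $M$.

### 4.3. Finite dimensionality

**Theorem 4.4.** *The Appell sums of a fixed graph span a finite-dimensional vector space over $\mathbb Q(q)$. Hence Theorem 1.2(2) holds.*

*Proof.* In (1), only $\alpha$ ranges over an infinite set. Fix the other data and write $A_\alpha$ for the sum. We use induction on $|I'|+\sum s_i$, and work modulo the span of the sums for which this number is smaller. Write $Q_\sigma(a)=\frac14a^T\mathsf Ca$ on $\mathbb Z^{I'}$, and let $\mathbf e_i$ be the standard basis.

If $s_i>0$, then in $A_\alpha-A_{\alpha+2\mathbf e_i}$ one factor $1-q^{a_i}$ cancels. So this difference vanishes modulo smaller sums. If $s_i=0$, the substitution $a\mapsto a+2\mathbf e_i$ shows that $A_\alpha$ is an integral power of $q$ times $A_{\alpha+2\mathsf C\mathbf e_i}$.

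The principal minors of $\mathsf C$ are non-zero. Hence the vectors $2\mathbf e_i$ for $s_i>0$ and $2\mathsf C\mathbf e_i$ for $s_i=0$ generate a subgroup of finite index in $\mathbb Z^{I'}$. So finitely many $\alpha$ suffice. $\square$

### 4.4. Torsion-free sheaves and higher rank framings

A torsion-free model is a subsheaf of its double dual, with finite quotient supported on $E$. Torus localisation on punctual Quot schemes shows that the series of torsion-free models is
$$Z_M(q)\prod_{j\ge1}(1-q^j)^{-2\chi(E)}.$$
For Kleinian singularities, this is the version related to quiver varieties by [N2].

For framings of higher rank, the first Fourier transform still makes sense. The dual variable is then a section of a vector bundle of rank at least two, and the integrand is no longer determined by a plane curve. We do not know how to prove the analogue of Proposition 3.9 in that setting.

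## 5. The fundamental module: explicit formulas

The fundamental module is the extension
$$0\to\omega_U\to M\to\mathcal O_U\to0$$
whose class $e\in N^\vee=R^\vee$ is the quotient map $R\to R/\mathfrak m$.

**Theorem 5.1.** *Formula (2) holds. In particular, the series of the fundamental module depend only on the resolution graph.*

*Proof.* Take $L_0=\omega_Y$, so that $G_0=\omega_Y(\varepsilon-E)$. Every $\phi$ with $e(\phi)=1$ is a unit of $R$. Hence $D=0$, the only vector that occurs is $\lambda=E-\varepsilon$, and $P_{\lambda,\sigma}=1$. We have $G_0+E+\lambda=K+E$ and $G_k=K+E-a$. Finally,
$$\sum_\sigma\operatorname{sgn}(\sigma)\,q^{Q_\sigma(a)}=q^{\frac14\sum b_ia_i^2}\prod_{(i,j)\in H}\langle a_ia_j\rangle .$$
So (11) becomes (2). $\square$

**Example 5.2.** For the $A_1$ singularity and trivial $\Delta$, formula (2) reads
$$Z_M=\sum_kq^{2k^2}-q^{1/2}\sum_{a>0\text{ odd}}q^{a^2/2}\langle a\rangle^2=q^{1/2}\sum_{a\text{ odd}}q^{a^2/2}.$$
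Here $M$ splits, and the result agrees with torus localisation.

**Example 5.3.** For the $D_4$ singularity, $M$ is the indecomposable module attached to the central vertex of the affine diagram. Take $\Delta$ trivial, and put $\vartheta_j=\sum_{b\equiv j\ (2)}q^{b^2/2}$. Summing over the three leaves in (2) gives
$$Z_M=\sum_{k\in D_4}q^{(k,k)}-\sum_{j\ge0}q^{j^2/2}\,\frac{\big(\vartheta_j-q^{j+1/2}\vartheta_{j+1}\big)^3}{1-q^{2j+1}}=5q+2q^2+31q^3+\cdots,$$
where $D_4$ denotes the root lattice.

**Example 5.4.** For a cusp singularity, $E$ is a cycle of rational curves and $K+E$ is numerically trivial. Sign changes of the $a_i$ act on the vectors $\sigma$ with two orbits, distinguished by $\operatorname{sgn}\sigma$. Let
$$\Theta_\pm=\sum_{a\in\varepsilon+2\mathbb Z^I}q^{Q_\sigma(a)},\qquad\operatorname{sgn}\sigma=\pm1.$$
The second sum in (2) equals $\frac12(\Theta_+-\Theta_-)$, so
$$Z_M=\tfrac12(\Theta_++\Theta_-).$$
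This is a modular form of weight $|I|/2$. It involves both the intersection lattice and the lattice obtained from it by reversing the sign of one edge.

**Example 5.5.** If $E$ is a smooth curve of genus $g$ with $E^2=-b$, which is the setting of [K], then
$$Z_M=q^{(g-1)^2/b}\Big(\sum_{a\equiv\varepsilon\ (2)}q^{ba^2/4+(g-1)a}-\sum_{\substack{a>0\\ a\equiv\varepsilon\ (2)}}\frac{q^{ba^2/4+(g-1)a}}{(1-q^a)^{2g-2}}\Big).$$

## References

[ABMP] S. Alexandrov, S. Banerjee, J. Manschot, B. Pioline, *Indefinite theta series and generalized error functions*, arXiv:1606.05495.

[A] M. Auslander, *Rational singularities and almost split sequences*, Trans. Amer. Math. Soc. 293 (1986).

[BBL] A. Beliakova, C. Blanchet, T. Lê, *Unified quantum invariants and their refinements for homology 3-spheres with 2-torsion*, Fund. Math. 201 (2008).

[BGS] L. Bertsch, Á. Gyenge, B. Szendrői, *Euler characteristics of affine ADE Nakajima quiver varieties via collapsing fibers*, arXiv preprint (2023).

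[CDG] A. Campillo, F. Delgado, S. Gusein-Zade, *The Alexander polynomial of a plane curve singularity and integrals with respect to the Euler characteristic*, Internat. J. Math. 14 (2003).

[CM] A. Chattopadhyaya, J. Manschot, *Appell functions for general lattices*, arXiv:2510.10204.

[D] V. Drinfeld, *Two-dimensional l-adic representations of the fundamental group of a curve over a finite field and automorphic forms on GL(2)*, Amer. J. Math. 105 (1983).

[GGP] A. Gadde, S. Gukov, P. Putrov, *Fivebranes and 4-manifolds*, arXiv:1306.4320.

[GPPV] S. Gukov, D. Pei, P. Putrov, C. Vafa, *BPS spectra and 3-manifold invariants*, J. Knot Theory Ramifications 29 (2020).

[GJS] S. Gunningham, D. Jordan, P. Safronov, *The finiteness conjecture for skein modules*, Invent. Math. 232 (2023).

[GNS] Á. Gyenge, A. Némethi, B. Szendrői, *Euler characteristics of Hilbert schemes of points on simple surface singularities*, Eur. J. Math. 4 (2018).

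[K] M. Kapranov, *The elliptic curve in the S-duality theory and Eisenstein series for Kac–Moody groups*, arXiv:math/0001005.

[LQ] W.-P. Li, Z. Qin, *On blowup formulae for the S-duality conjecture of Vafa and Witten*, Invent. Math. 136 (1999).

[L] J. Lipman, *Desingularization of two-dimensional schemes*, Ann. of Math. 107 (1978).

[M] D. Maulik, *Stable pairs and the HOMFLY polynomial*, Invent. Math. 204 (2016).

[NN] J. Nagy, A. Némethi, *The Abel map for surface singularities I. Generalities and examples*, arXiv:1809.03737.

[N1] H. Nakajima, *Instantons on ALE spaces, quiver varieties, and Kac–Moody algebras*, Duke Math. J. 76 (1994).

[N2] H. Nakajima, *Sheaves on ALE spaces and quiver varieties*, Mosc. Math. J. 7 (2007).

[N3] H. Nakajima, *Euler numbers of Hilbert schemes of points on simple surface singularities and quantum dimensions of standard modules of quantum affine algebras*, Kyoto J. Math. 61 (2021).

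[Naz] C. Nazaroglu, *r-tuple error functions and indefinite theta series of higher-depth*, Commun. Number Theory Phys. 12 (2018).

[OS] A. Oblomkov, V. Shende, *The Hilbert scheme of a plane curve singularity and the HOMFLY polynomial of its link*, Duke Math. J. 161 (2012).

[RT] N. Reshetikhin, V. Turaev, *Invariants of 3-manifolds via link polynomials and quantum groups*, Invent. Math. 103 (1991).

[VW] C. Vafa, E. Witten, *A strong coupling test of S-duality*, Nuclear Phys. B 431 (1994).

[Y] K. Yoshioka, *The Betti numbers of the moduli space of stable sheaves of rank 2 on $\mathbb P^2$*, J. Reine Angew. Math. 453 (1994).

[Z] S. Zwegers, *Mock theta functions*, thesis, Utrecht University (2002).
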